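\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{nonumremark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\eh}{\mathrm{eh}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\ff}{\mathit{f\!f}}
\newcommand{\haag}{\otimes_{\mathrm{h}}}
\newcommand{\ehaag}{\otimes_{\eh}}
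\newcommand{\ehaags}{\ehaag\cdots\ehaag}
\newcommand{\otimess}{\otimes\cdots\otimes}
\newcommand{\odots}{\odot\cdots\odot}
\newcommand{\timess}{\times\cdots\times}
\newcommand{\As}{\A_1,\dots,\A_n}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Completely compact operator multipliers:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Juschenko, Levene, Todorov and Turowska described the completely
compact operator multipliers of a finite family of C*-algebras in two
ways: by a condition on the symbol, and as limits of multipliers of
finite rank. We give a short proof of their theorem in full generality.
We obtain the symbol by pairing the multiplier with product
functionals, and deduce both descriptions from one approximation by
finite rank projections belonging to the algebras. The same argument
recovers their multilinear extension of Saar's theorem.
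\footnotetext{{\it Primary:} 46L06, {\it Secondary:} 46L07, 47L25}
\footnotetext{{\it Keywords:} operator multiplier, symbol, completely
compact map, extended Haagerup tensor product}
\end{abstract}

\section{Introduction}

Entrywise multiplication by a fixed infinite matrix may or may not
preserve $\B(\ell_2)$; the matrices for which it does are the Schur
multipliers. By a theorem of Grothendieck~\cite{gro}, they make up the
extended Haagerup tensor product $\ell_\infty\ehaag\ell_\infty$.
Hladnik~\cite{hladnik} proved that those acting compactly make up
$c_0\haag c_0$.

Kissin and Shulman~\cite{ks} replaced functions of two variables by
elements of the minimal tensor product of two C*-algebras, and
Juschenko, Todorov and Turowska~\cite{jtt} extended the resulting theory
of operator multipliers to $n$ algebras. The counterpart of Hladnik's
theorem in this setting is due to Juschenko, Levene, Todorov and
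Turowska~\cite{jltt}, and uses Saar's notion of complete
compactness~\cite{saar}. They attach to a universal multiplier $\varphi$
of $\As$ a symbol $u_\varphi$, lying in an extended Haagerup tensor
product. Their main result, \cite[Theorem~6.4]{jltt}, states that
$\varphi$ is completely compact if and only if (for even $n$, say)
\[
u_\varphi\in\K(\A_n)\haag(\A_{n-1}^o\ehaags\A_2)\haag\K(\A_1^o),
\]
and if and only if $\varphi$ is a limit of finite rank multipliers in
the multiplier norm. Here $\K(\A)$ is the ideal of compact elements of
$\A$. The result is surveyed in~\cite{tt}, and related questions for
operator valued Schur and Herz--Schur multipliers are studied
in~\cite{he,htt}. We know of no proof other than the original one.

That proof first finds a symbol in each representation, with
coefficients in the full operator algebras. It then moves the
coefficients into the $\A_i$ and shows that the outcome is independent
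of the representation. This requires the semi-weak approximation theorem
of~\cite{jtt}, approximate subordination of representations, the normal
Haagerup tensor product, and the slice map theorems of
Smith~\cite{smith} and Spronk~\cite{spronk}. The proof below uses none
of these, because its coefficients never leave the algebras. Besides the
definitions, it relies on three general results, all stated in
Section~\ref{s:prelim}: the factorisation of completely bounded maps,
the basic properties of $\ehaag$, and Ylinen's description of compact
elements. There is no separability assumption, and all $n\geq2$ are
treated together.

In Section~\ref{s:forms} we associate an operator valued map with a
multilinear form on the duals of the algebras, and compare their
completely bounded norms. In Section~\ref{s:maps} we show that this map
is completely compact exactly when the form is the norm limit of its
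compressions by finite rank projections from the two outer algebras. In
Section~\ref{s:symbol} we observe that the symbol of $\varphi$ is the
form
\[
(g_1,\dots,g_n)\longmapsto(g_n\otimess g_1)(\varphi),
\]
which involves no representation. The theorem follows in
Section~\ref{s:main}. Theorems~3.4, 4.3 and~5.1 of~\cite{jltt} are
recovered on the way.

Several ingredients come from earlier work. For vector functionals, the
last formula is \cite[Lemma~5.3]{jltt}, where it is deduced from the
main theorem of~\cite{jtt}; we take it as the definition. Compression by
finite rank projections and truncation of rows occur in the proofs of
Theorems~3.4 and~6.2 of~\cite{jltt}, and Lemma~\ref{l:saar} isolates an
argument from the former, in the spirit of~\cite{saar}. Slices are
related to values on rank one operators in
\cite[Proposition~7.1]{jltt}. For completely bounded forms, the norm
equality in Proposition~\ref{p:norm} goes back to Haagerup and Smith
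(see~\cite{smith}) and to~\cite{cs,er}. We prove it directly, allowing
infinite norms, by the standard weak containment argument of Fell. Our
contribution is the shorter route; the theorem itself belongs
to~\cite{jltt}.

\section{Preliminaries}\label{s:prelim}

We write $\B(H,K)$, $\K(H,K)$, $\C_2(H,K)$ and $\F(H,K)$ for the
bounded, compact, Hilbert--Schmidt and finite rank operators from $H$ to
$K$. All four carry the operator norm and its matrix norms; the
Hilbert--Schmidt norm is denoted by $\|\cdot\|_2$. For vectors
$\xi,\eta$, let $\xi\eta^*$ be the operator
$\zeta\mapsto(\zeta,\eta)\xi$, and let
$\omega_{\xi,\eta}(x)=(x\xi,\eta)$. The $k$-fold ampliations of an
operator $x$ and of a representation $\sigma$ are $x^{(k)}$ and
$\sigma^{(k)}$. Throughout, $n\geq2$.

\subsection{Completely bounded maps and tensor products}

If $\Phi:\X_1\timess\X_r\to\Y$ is a multilinear map between operator
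spaces and $x_i\in M_m(\X_i)$, then $\Phi^{(m)}(x_1,\dots,x_r)$ is the
matrix with $(s_0,s_r)$-entry
\[
\sum_{s_1,\dots,s_{r-1}}
\Phi\big((x_1)_{s_0s_1},\dots,(x_r)_{s_{r-1}s_r}\big),
\]
and $\|\Phi\|_{\cb}=\sup_m\|\Phi^{(m)}\|\in[0,\infty]$. The dual of an
operator space $\E$ is normed by identifying $M_m(\E^*)$ with the
completely bounded maps from $\E$ to $M_m$. We use the factorisation
theorem of Wittstock, Haagerup and Paulsen in the following form
\cite[Theorems~8.2 and~8.4]{paulsen}.

\begin{theorem}\label{t:whp}
If $\E\subseteq\B(K)$ and $F:\E\to M_m$ is a complete contraction, then
$F(x)=V^*\rho(x)W$, $x\in\E$, for some unital representation
$\rho:\B(K)\to\B(L)$ and contractions $V,W:\bC^m\to L$.
\end{theorem}

A completely bounded map $\Phi$ is \emph{completely compact} if, given
$\varepsilon>0$, one can find a finite dimensional $\Y_0\subseteq\Y$ with
\[
\dist\big(\Phi^{(m)}(x_1,\dots,x_r),M_m(\Y_0)\big)<\varepsilon
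\]
for all $m$ and all contractions $x_i\in M_m(\X_i)$. Taking $m=1$ shows
that such a map sends bounded sets to relatively compact sets. A limit
in $\|\cdot\|_{\cb}$ of maps with values in finite dimensional subspaces
of $\Y$ is completely compact, directly from the definition.

Given C*-algebras $\B_1,\dots,\B_n$, let $\N$ be the space of bounded
multilinear forms on $\B_1^*\timess\B_n^*$ that are weak* continuous in
each variable, and put $\|u\|_{\eh}=\|u\|_{\cb}$ for $u\in\N$. By
definition~\cite{er},
\[
\B_1\ehaags\B_n=\{u\in\N:\|u\|_{\eh}<\infty\}.
\]
We need two basic facts about this space from \cite[Section~5]{er}.
First, its elements are exactly the products $u=b_1\odots b_n$, where
$b_i$ is a bounded $J_{i-1}\times J_i$ matrix over $\B_i$, the index
sets $J_0$ and $J_n$ are singletons, and the others are arbitrary. The
notation means that
\[
u(g_1,\dots,g_n)=g_1(b_1)g_2(b_2)\cdots g_n(b_n),\qquad g_i\in\B_i^*,
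\]
with $g_i$ applied entrywise. Moreover, $\|u\|_{\eh}$ is the infimum of
$\|b_1\|\cdots\|b_n\|$ over all such expressions.

Second, $\ehaag$ is associative and injective, and contains the Haagerup
tensor product isometrically. Put
\[
\M=\B_2\ehaags\B_{n-1}\qquad(\M=\bC\text{ if }n=2).
\]
For closed subspaces $\X\subseteq\B_1$ and $\Y\subseteq\B_n$, the space
$\X\haag\M\haag\Y$ is thus the closed linear span in $\B_1\ehaags\B_n$
of the tensors $x\otimes v\otimes y$ with $x\in\X$, $v\in\M$, $y\in\Y$.

\subsection{Operator multipliers}\label{s:mult}

Let $\As$ be C*-algebras, let $\pi_i$ represent $\A_i$ on $H_i$, and let
$\pi=\pi_1\otimess\pi_n$. We call $\pi$ faithful if every $\pi_i$ is.
The opposite algebra $\A_i^o$ acts on the dual space $H_i^\dd$ by
$\pi_i^\dd(a)=\pi_i(a)^\dd$, the Banach space adjoint of $\pi_i(a)$. To
avoid distinguishing parities, set
\begin{equation}\label{e:B}
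(\B_i,\sigma_i,K_i)=
\begin{cases}
(\A_{n+1-i},\ \pi_{n+1-i},\ H_{n+1-i})&\text{if $i$ is odd,}\\
(\A_{n+1-i}^o,\ \pi_{n+1-i}^\dd,\ H_{n+1-i}^\dd)&\text{if $i$ is even.}
\end{cases}
\end{equation}
As Banach spaces, $\B_i$ and $\A_{n+1-i}$ coincide.

We recall the definitions of~\cite{jtt}, in the form used in
\cite[Section~4]{jltt}. Each $\varphi$ in the minimal tensor product
$\A_1\otimess\A_n$ determines a multilinear map
\[
\Phi_{\pi(\varphi)}:\C_2(K_2,K_1)\timess\C_2(K_n,K_{n-1})\to\K(K_n,K_1).
\]
It depends linearly on $\varphi$, is given for $\varphi=a_1\otimess a_n$ by
\begin{equation}\label{e:elem}
\Phi_{\pi(\varphi)}(T_1,\dots,T_{n-1})
=\sigma_1(a_n)T_1\sigma_2(a_{n-1})\cdots T_{n-1}\sigma_n(a_1),
\end{equation}
and is extended to all $\varphi$ by means of the estimate
\begin{equation}\label{e:hs}
\|\Phi_{\pi(\varphi)}(T_1,\dots,T_{n-1})\|
\leq\|\varphi\|\,\|T_1\|_2\cdots\|T_{n-1}\|_2.
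\end{equation}
(To see~\eqref{e:hs}, regard Hilbert--Schmidt operators as vectors in
Hilbert space tensor products. The matrix coefficient of~\eqref{e:elem}
at two given vectors is then $(\pi(\varphi)X,Y)$, where $X$ is the
tensor product of $T_1,T_3,\dots$, and $Y$ that of $T_2^*,T_4^*,\dots$,
the two vectors filling the remaining positions.)

Let $\|\varphi\|_\pi\in[0,\infty]$ be the norm of the linearisation of
$\Phi_{\pi(\varphi)}$ with respect to the Haagerup norm. All we use
about it is that
\begin{equation}\label{e:between}
\|\Phi_{\pi(\varphi)}\|\leq\|\varphi\|_\pi\leq\|\Phi_{\pi(\varphi)}\|_{\cb}.
\end{equation}
The set $M(\As)$ of \emph{universal multipliers} consists of those
$\varphi$ with $\|\varphi\|_\pi<\infty$ for every $\pi$, and
$\|\varphi\|_{\mm}=\sup_\pi\|\varphi\|_\pi$. For such $\varphi$ we
extend $\Phi_{\pi(\varphi)}$ by continuity to compact arguments. A
universal multiplier $\varphi$ belongs to
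\begin{itemize}
\item $M_{cc}(\As)$ if, for some faithful $\pi$, the map
$\Phi_{\pi(\varphi)}$ into $\K(K_n,K_1)$ is completely compact;
\item $M_{\ff}(\As)$ if, for some faithful $\pi$, the values of
$\Phi_{\pi(\varphi)}$ span a finite dimensional space of finite rank
operators.
\end{itemize}

Finally, $\K(\A)$ denotes the set of $a\in\A$ for which $x\mapsto axa$
is a compact map on $\A$. The set is the same for $\A$ and $\A^o$. If
$a$ is a compact operator in some faithful representation, then
$a\in\K(\A)$, as one sees by approximating that operator by finite rank
ones. The converse is due to Ylinen~\cite{ylinen}.

\begin{theorem}\label{t:ylinen}
Every C*-algebra $\A$ has a faithful representation in which the
elements acting as compact operators are exactly those of $\K(\A)$.
\end{theorem}

\section{Complete boundedness of forms}\label{s:forms}

In this section $\B_1,\dots,\B_n$ are arbitrary C*-algebras and
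$\sigma=(\sigma_1,\dots,\sigma_n)$, where $\sigma_i$ represents $\B_i$
on $K_i$. For $u\in\N$ define a multilinear map
\[
\Gamma_u^\sigma:\F(K_2,K_1)\timess\F(K_n,K_{n-1})\to\B(K_n,K_1)
\]
by
\begin{equation}\label{e:gamma}
\big(\Gamma_u^\sigma(\xi_1\eta_2^*,\dots,\xi_{n-1}\eta_n^*)\xi_n,\eta_1\big)
=u(\omega_1,\dots,\omega_n),
\end{equation}
where $\xi_i,\eta_i\in K_i$ and
$\omega_i=\omega_{\xi_i,\eta_i}\circ\sigma_i$. This is legitimate, since
the right hand side is bounded, linear in each $\xi_i$ and conjugate
linear in each $\eta_i$.

\begin{lemma}\label{l:id}
Let $u\in\N$.

(i) Identifying $M_k(\F(K_{i+1},K_i))$ with $\F(K_{i+1}^k,K_i^k)$, we
have $(\Gamma_u^\sigma)^{(k)}=\Gamma_u^{\sigma^{(k)}}$.

(ii) If $V_i,W_i:\bC^m\to K_i$ are linear and
$F_i=V_i^*\sigma_i(\cdot)W_i\in M_m(\B_i^*)$, then
\[
u^{(m)}(F_1,\dots,F_n)
=V_1^*\,\Gamma_u^\sigma(W_1V_2^*,\dots,W_{n-1}V_n^*)\,W_n.
\]

(iii) If $u=b_1\odots b_n$, then
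\begin{equation}\label{e:prod}
\Gamma_u^\sigma(T_1,\dots,T_{n-1})
=\sigma_1(b_1)(T_1\otimes I)\sigma_2(b_2)\cdots(T_{n-1}\otimes I)\sigma_n(b_n).
\end{equation}
\end{lemma}

\begin{proof}
(i) For $\xi_i=(\xi_i^p)_p$ and $\eta_i=(\eta_i^p)_p$ in $K_i^k$, the
operator $\xi_i\eta_{i+1}^*$ has matrix
$\big(\xi_i^p(\eta_{i+1}^q)^*\big)_{p,q}$. Hence the coefficient
in~\eqref{e:gamma} equals, for either map,
\[
\sum_{p_1,\dots,p_n}
u\big(\omega_{\xi_1^{p_1},\eta_1^{p_1}}\circ\sigma_1,\dots,
\omega_{\xi_n^{p_n},\eta_n^{p_n}}\circ\sigma_n\big).
\]

(ii) Let $v_i^s$ and $w_i^s$, $1\leq s\leq m$, be the columns of $V_i$
and $W_i$. Then $W_iV_{i+1}^*=\sum_s w_i^s(v_{i+1}^s)^*$ and
$(F_i)_{rs}=\omega_{w_i^s,v_i^r}\circ\sigma_i$. By~\eqref{e:gamma}, the
$(s_0,s_n)$-entry of the right hand side is
\[
\sum_{s_1,\dots,s_{n-1}}u\big((F_1)_{s_0s_1},\dots,(F_n)_{s_{n-1}s_n}\big),
\]
as required.

(iii) For $\xi\in K$, write $\hat\xi:\ell_2(J)\to K\otimes\ell_2(J)$ for
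the operator $\lambda\mapsto\xi\otimes\lambda$. Then
$\xi\eta^*\otimes I=\hat\xi\hat\eta^*$ and
$\hat\eta_i^*\sigma_i(b_i)\hat\xi_i=\omega_i(b_i)$. So the right hand
side of~\eqref{e:prod} satisfies~\eqref{e:gamma}.
\end{proof}

The maps in part~(ii) suffice to compute $\|u\|_{\eh}$, by the next
lemma.

\begin{lemma}\label{l:dense}
If $\E\subseteq\B(K)$, then every complete contraction $F:\E\to M_m$ is
a pointwise limit of maps $x\mapsto V^*x^{(k)}W$, where $k\in\bN$ and
$V,W:\bC^m\to K^k$ are contractions.
\end{lemma}

\begin{proof}
Write $F=V^*\rho(\cdot)W$ as in Theorem~\ref{t:whp}, and let
$\zeta_1,\dots,\zeta_{2m}$ be the columns of $Z=[V\ \,W]$. The functional
\[
(x_{rs})\longmapsto\sum_{r,s}(\rho(x_{rs})\zeta_s,\zeta_r)
\]
on $M_{2m}(\B(K))=\B(K^{2m})$ is positive. Vector functionals detect
positivity of operators, so by the Hahn--Banach theorem it is a weak*
limit of finite sums $\sum_{p=1}^k\omega_{\lambda^p,\lambda^p}$ with
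$\lambda^p=(\lambda_s^p)_s\in K^{2m}$. To each such sum associate the
operator $\bC^{2m}\to K^k$ whose $s$th column is $(\lambda_s^p)_p$.
Evaluating at matrices with a single non-zero entry, we obtain a net
$Z_\nu=[V_\nu\ \,W_\nu]$ with
\[
Z_\nu^*x^{(k_\nu)}Z_\nu\to Z^*\rho(x)Z,\qquad x\in\B(K).
\]
The upper right block gives $V_\nu^*x^{(k_\nu)}W_\nu\to F(x)$ for
$x\in\E$. The diagonal blocks, with $x=I$, give $\|V_\nu\|\to\|V\|$ and
$\|W_\nu\|\to\|W\|$. It remains to divide $V_\nu$ by
$\max\{1,\|V_\nu\|\}$ and $W_\nu$ by $\max\{1,\|W_\nu\|\}$.
\end{proof}

\begin{proposition}\label{p:norm}
For every $u\in\N$ we have $\|\Gamma_u^\sigma\|_{\cb}\leq\|u\|_{\eh}$.
If the $\sigma_i$ are faithful, then equality holds in $[0,\infty]$.
\end{proposition}

\begin{proof}
If $u=b_1\odots b_n$, then~\eqref{e:prod} gives
$\|\Gamma_u^\sigma\|_{\cb}\leq\|b_1\|\cdots\|b_n\|$. This proves the
inequality.

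Suppose the $\sigma_i$ are faithful. Let
$F_i=V_i^*\sigma_i^{(k)}(\cdot)W_i$ with contractions
$V_i,W_i:\bC^m\to K_i^k$; after padding with zeros, one $k$ serves for
all $i$. By Lemma~\ref{l:id}~(ii) and~(i),
\[
\|u^{(m)}(F_1,\dots,F_n)\|\leq\|\Gamma_u^{\sigma^{(k)}}\|
\leq\|\Gamma_u^\sigma\|_{\cb}.
\]
By Lemma~\ref{l:dense}, such $F_i$ are weak* dense in the unit ball of
$M_m(\B_i^*)$. Since $u^{(m)}$ is weak* continuous in each variable, we
may pass to the limit in one variable at a time. The estimate therefore
holds on the whole unit balls, and
$\|u\|_{\eh}\leq\|\Gamma_u^\sigma\|_{\cb}$.
\end{proof}

\section{Completely compact maps}\label{s:maps}

\begin{lemma}\label{l:saar}
Let $\Phi$ be a completely compact multilinear map into $\Y$, and let
$\Theta_\alpha:\Y\to\Y$ be a net of linear maps tending to zero
pointwise in norm, with $\|\Theta_\alpha\|_{\cb}\leq C$. Then
$\|\Theta_\alpha\circ\Phi\|_{\cb}\to0$.
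\end{lemma}

\begin{proof}
Given $\varepsilon>0$, take $\Y_0$ from the definition of complete
compactness. On contractions, each value of $\Phi^{(m)}$ is within
$\varepsilon$ of an element of $M_m(\Y_0)$, which has norm at most
$\|\Phi\|_{\cb}+\varepsilon$. Thus
\[
\|\Theta_\alpha\circ\Phi\|_{\cb}\leq C\varepsilon
+(\|\Phi\|_{\cb}+\varepsilon)\,\|\Theta_\alpha|_{\Y_0}\|_{\cb}.
\]
If $(y_j)$ is a basis of $\Y_0$ with dual basis $(y_j^\#)$, then
$\|\Theta_\alpha|_{\Y_0}\|_{\cb}\leq\sum_j\|y_j^\#\|\,\|\Theta_\alpha(y_j)\|$,
and this tends to zero.
\end{proof}

Now let $\B_i\subseteq\B(K_i)$ be concrete C*-algebras. For
$u\in\B_1\ehaags\B_n$, let $\Gamma_u$ be the map associated with the
identity representations, extended by continuity to compact arguments.
For $x\in\B_1$ and $y\in\B_n$ put
\begin{equation}\label{e:mod}
(x\cdot u\cdot y)(g_1,\dots,g_n)
=u\big(g_1(x\,\cdot\,),g_2,\dots,g_{n-1},g_n(\,\cdot\,y)\big).
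\end{equation}
If $u=b_1\odots b_n$, this multiplies $b_1$ by $x$ on the left and $b_n$
by $y$ on the right. Hence
\[
\|x\cdot u\cdot y\|_{\eh}\leq\|x\|\,\|u\|_{\eh}\|y\|
\quad\text{and}\quad
\Gamma_{x\cdot u\cdot y}=x\,\Gamma_u(\cdot)\,y.
\]

Set $\J_i=\B_i\cap\K(K_i)$. The finite rank projections in $\J_i$ are
upward directed, since the range projection of a sum of two of them lies
in $\J_i$. By the spectral theorem they form an approximate identity for
$\J_i$. Let $(e_\alpha)$ and $(f_\alpha)$ be these approximate
identities for $\J_1$ and $\J_n$, indexed by a common directed set. They
converge strongly to the projections $P$ and $Q$ onto the closed spans
of $\J_1K_1$ and $\J_nK_n$.

\begin{theorem}\label{t:concrete}
For $u\in\B_1\ehaags\B_n$, the following are equivalent:

(a) $\Gamma_u$ is a completely compact map into $\K(K_n,K_1)$;

(b) $\|e_\alpha\cdot u\cdot f_\alpha-u\|_{\eh}\to0$;

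(c) $u\in\J_1\haag\M\haag\J_n$.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) We first show that $\Gamma_u=P\,\Gamma_u(\cdot)\,Q$.
Fix $\xi_i,\eta_i\in K_i$ for $i\geq2$. The functional
$g\mapsto u(g,\omega_2,\dots,\omega_n)$ is weak* continuous, so it is
evaluation at some $x\in\B_1$. By~\eqref{e:gamma},
\[
x\xi=\Gamma_u(\xi\eta_2^*,\xi_2\eta_3^*,\dots,\xi_{n-1}\eta_n^*)\,\xi_n,
\qquad\xi\in K_1.
\]
Since $\Gamma_u$ sends bounded sets to relatively compact sets, $x$ is a
compact operator. Thus $x\in\J_1$ and $Px=x$. The vectors were
arbitrary, so $P\,\Gamma_u(\cdot)=\Gamma_u$ on rank one operators, and
hence everywhere. In the same way, fixing $\xi_i,\eta_i$ for $i\leq n-1$
gives $y\in\B_n$ with
\[
y^*\eta=\Gamma_u(\xi_1\eta_2^*,\dots,\xi_{n-1}\eta^*)^*\,\eta_1,
\qquad\eta\in K_n.
\]
Then $y^*\in\J_n$ and $Qy^*=y^*$, whence $\Gamma_u(\cdot)\,Q=\Gamma_u$.

The maps $\Theta_\alpha(X)=PXQ-e_\alpha Xf_\alpha$ tend to zero
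pointwise on $\K(K_n,K_1)$, and $\|\Theta_\alpha\|_{\cb}\leq2$. By
Proposition~\ref{p:norm} and Lemma~\ref{l:saar},
\[
\|u-e_\alpha\cdot u\cdot f_\alpha\|_{\eh}
=\|\Theta_\alpha\circ\Gamma_u\|_{\cb}\to0.
\]

(b)$\Rightarrow$(a) The map $\Gamma_u$ is the limit in
$\|\cdot\|_{\cb}$ of the maps $e_\alpha\Gamma_u(\cdot)f_\alpha$. These
take values in the finite dimensional subspaces
$e_\alpha\B(K_n,K_1)f_\alpha$ of $\K(K_n,K_1)$.

(b)$\Rightarrow$(c) It suffices to show that $e\cdot u\cdot f$ lies in
$\J_1\haag\M\haag\J_n$ for $e=e_\alpha$ and $f=f_\alpha$. Write
$u=b_1\odots b_n$, where $b_1$ is the row $(x_j)$ and $b_n$ is the
column $(y_l)$. The series $\sum_j ex_jx_j^*e$ and $\sum_l fy_l^*y_lf$
have positive terms and bounded partial sums in finite dimensional
algebras, so they converge in norm. Therefore the row $(ex_j)$ and the
column $(y_lf)$ are norm limits of their finite truncations. It follows
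that $e\cdot u\cdot f$ is a limit in $\|\cdot\|_{\eh}$ of finite sums
\[
\sum_{j,l}ex_j\otimes v_{jl}\otimes y_lf,
\]
where $v_{jl}\in\M$ is the $(j,l)$-entry of $b_2\odots b_{n-1}$ (and
$v_{jl}=\delta_{jl}$ if $n=2$). Here $ex_j\in\J_1$ and $y_lf\in\J_n$, as
required.

(c)$\Rightarrow$(b) The contractions
$w\mapsto e_\alpha\cdot w\cdot f_\alpha$ converge to the identity on
each tensor $x\otimes v\otimes y$ with $x\in\J_1$, $v\in\M$ and
$y\in\J_n$. They therefore do so on the closed span of these tensors.
\end{proof}

The next consequence is \cite[Theorem~3.4]{jltt}, which for $n=2$ is due
to Saar~\cite{saar}. It is not needed for the main theorem.

\begin{corollary}
A completely bounded map
\[
\Phi:\K(K_2,K_1)\timess\K(K_n,K_{n-1})\to\K(K_n,K_1)
\]
is completely compact if and only if $\Phi=\Gamma_u$ for some
\[
u\in\K(K_1)\haag\big(\B(K_2)\ehaags\B(K_{n-1})\big)\haag\K(K_n).
\]
\end{corollary}

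\begin{proof}
By the Christensen--Sinclair theorem in its operator space
form~\cite{cs,ps},
\[
\Phi(T_1,\dots,T_{n-1})=V_0\rho_1(T_1)V_1\cdots\rho_{n-1}(T_{n-1})V_{n-1}
\]
for some bounded operators $V_i$ and representations $\rho_i$ of
$\K(K_i\oplus K_{i+1})$. We may take the $\rho_i$ non-degenerate, and
they are then multiples of the identity representation. Compressing the
$V_i$ to the relevant summands puts $\Phi$ in the form~\eqref{e:prod}
with $\B_i=\B(K_i)$. Now apply Theorem~\ref{t:concrete}.
\end{proof}

\section{The symbol of a multiplier}\label{s:symbol}

We return to the notation~\eqref{e:B}. The \emph{symbol} of a universal
multiplier $\varphi$ is defined in \cite[Section~5]{jltt} as the element
$b_1\odots b_n$ of $\B_1\ehaags\B_n$ for which the right hand side
of~\eqref{e:prod} equals $\Phi_{\pi(\varphi)}$ for every $\pi$. By
Proposition~\ref{p:norm}, there is at most one such element.

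For an arbitrary $\varphi\in\A_1\otimess\A_n$, put
\[
u_\varphi(g_1,\dots,g_n)=(g_n\otimess g_1)(\varphi),
\qquad g_i\in\B_i^*=\A_{n+1-i}^*.
\]
This is linear in $\varphi$ and bounded by
$\|\varphi\|\,\|g_1\|\cdots\|g_n\|$. If all variables but $g_i$ are
fixed, it is evaluation at an element of $\B_i$: this is clear when
$\varphi$ is a finite sum of elementary tensors, and follows in general
by taking norm limits. Thus $u_\varphi\in\N$.

\begin{theorem}\label{t:symbol}
An element $\varphi\in\A_1\otimess\A_n$ is a universal multiplier if and
only if $u_\varphi\in\B_1\ehaags\B_n$. In this case $u_\varphi$ is its
symbol, and for every faithful $\pi$,
\[
\|\varphi\|_{\mm}=\|u_\varphi\|_{\eh}=\|\Phi_{\pi(\varphi)}\|_{\cb}.
\]
\end{theorem}

\begin{proof}
For every $\varphi$ and $\pi$ we have
\begin{equation}\label{e:same}
\Phi_{\pi(\varphi)}=\Gamma_{u_\varphi}^\sigma
\quad\text{on finite rank operators.}
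\end{equation}
Indeed, for $\varphi=a_1\otimess a_n$ the coefficient in~\eqref{e:gamma}
equals $\omega_1(a_n)\cdots\omega_n(a_1)$ for both maps, and for both it
is linear and norm continuous in $\varphi$.

Suppose that $\|u_\varphi\|_{\eh}<\infty$. By Proposition~\ref{p:norm},
$\Gamma_{u_\varphi}^\sigma$ extends continuously to compact arguments.
By~\eqref{e:hs}, the equality~\eqref{e:same} then extends to
Hilbert--Schmidt arguments. Using~\eqref{e:between}, we get
\[
\|\varphi\|_\pi\leq\|\Phi_{\pi(\varphi)}\|_{\cb}
=\|\Gamma_{u_\varphi}^\sigma\|_{\cb}\leq\|u_\varphi\|_{\eh}
\]
for every $\pi$. So $\varphi$ is a universal multiplier with
$\|\varphi\|_{\mm}\leq\|u_\varphi\|_{\eh}$, and its symbol is
$u_\varphi$ by Lemma~\ref{l:id}~(iii).

Conversely, let $\varphi$ be a universal multiplier and let $\pi$ be
faithful. Let $\tilde\pi$ and $\tilde\sigma$ arise from the countably
infinite ampliations of the $\pi_i$. By~\eqref{e:gamma},
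$\Gamma_{u_\varphi}^{\sigma^{(k)}}$ is obtained from
$\Gamma_{u_\varphi}^{\tilde\sigma}$ by restricting and compressing to
the first $k$ summands. Proposition~\ref{p:norm},
Lemma~\ref{l:id}~(i), \eqref{e:same} and~\eqref{e:between} now give
\[
\|u_\varphi\|_{\eh}=\|\Gamma_{u_\varphi}^\sigma\|_{\cb}
=\sup_k\|\Gamma_{u_\varphi}^{\sigma^{(k)}}\|
\leq\|\Gamma_{u_\varphi}^{\tilde\sigma}\|
\leq\|\varphi\|_{\tilde\pi}<\infty.
\]
Since $\|\varphi\|_{\tilde\pi}\leq\|\varphi\|_{\mm}$, the three norms in
the statement are equal.
\end{proof}

\section{Completely compact multipliers}\label{s:main}

We can now prove \cite[Theorem~6.4]{jltt}.

\begin{theorem}\label{t:main}
For C*-algebras $\As$ and a multiplier $\varphi\in M(\As)$, the
following conditions are equivalent:

(i) $\varphi\in M_{cc}(\As)$;

(ii) the symbol $u_\varphi$ belongs to
\[
\begin{cases}
\K(\A_n)\haag(\A_{n-1}^o\ehaags\A_2)\haag\K(\A_1^o)&\text{for even $n$,}\\
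\K(\A_n)\haag(\A_{n-1}^o\ehaags\A_2^o)\haag\K(\A_1)&\text{for odd $n$;}
\end{cases}
\]

(iii) $\varphi$ is the limit in $\|\cdot\|_{\mm}$ of a net in
$M_{\ff}(\As)$.
\end{theorem}

\begin{proof}
For either parity, the space in (ii) is
$\E=\K(\B_1)\haag\M\haag\K(\B_n)$. Whenever a faithful $\pi$ has been
chosen, we identify $\B_i$ with $\sigma_i(\B_i)$ and use the notation of
Section~\ref{s:maps}. Then $\Phi_{\pi(\varphi)}=\Gamma_{u_\varphi}$ by
Theorem~\ref{t:symbol}.

\smallskip

(i)$\Rightarrow$(ii) Choose a faithful $\pi$ for which
$\Phi_{\pi(\varphi)}$ is completely compact. By
Theorem~\ref{t:concrete}, $u_\varphi\in\J_1\haag\M\haag\J_n$. This space
is contained in $\E$, because $\J_i\subseteq\K(\B_i)$.

\smallskip

(ii)$\Rightarrow$(i) Choose each $\pi_i$ as in Theorem~\ref{t:ylinen}.
An operator is compact exactly when its Banach space adjoint is, so
$\J_i=\K(\B_i)$. Theorem~\ref{t:concrete} shows that
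$\Phi_{\pi(\varphi)}$ is completely compact.

\smallskip

(i)$\Rightarrow$(iii) Choose a faithful $\pi$ for which
$\Phi_{\pi(\varphi)}$ is completely compact. Regard $e_\alpha$ and
$f_\alpha$ as elements of $\A_n$ and $\A_1$, and define
$\varphi_\alpha\in\A_1\otimess\A_n$ by
\[
\varphi_\alpha=
\begin{cases}
(f_\alpha\otimes1\otimess1\otimes e_\alpha)\,\varphi&\text{for even $n$,}\\
(1\otimess1\otimes e_\alpha)\,\varphi\,(f_\alpha\otimes1\otimess1)
&\text{for odd $n$,}
\end{cases}
\]
with units adjoined if necessary. We have
$u_{\varphi_\alpha}=e_\alpha\cdot u_\varphi\cdot f_\alpha$. Indeed,
by~\eqref{e:mod} this identity holds when $\varphi$ is replaced by an
elementary tensor, and at fixed $g_1,\dots,g_n$ both sides are linear
and norm continuous on $\A_1\otimess\A_n$. By Theorem~\ref{t:symbol},
$\varphi_\alpha$ is a universal multiplier and
$\Phi_{\pi(\varphi_\alpha)}=e_\alpha\Phi_{\pi(\varphi)}(\cdot)f_\alpha$.
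Hence $\varphi_\alpha\in M_{\ff}(\As)$. By Theorems~\ref{t:symbol}
and~\ref{t:concrete},
\[
\|\varphi_\alpha-\varphi\|_{\mm}
=\|e_\alpha\cdot u_\varphi\cdot f_\alpha-u_\varphi\|_{\eh}\to0.
\]

\smallskip

(iii)$\Rightarrow$(ii) Every element of $M_{\ff}(\As)$ satisfies (i), so
its symbol lies in $\E$. The map $\psi\mapsto u_\psi$ is a linear
isometry on $M(\As)$ and $\E$ is closed. Therefore $u_\varphi\in\E$.
\end{proof}

\begin{nonumremark}
For $n=2$, the space $\E$ is the closed span of the symbols of the
tensors $a\otimes b$ with $a\in\K(\A_1)$ and $b\in\K(\A_2)$. So
$M_{cc}(\A_1,\A_2)$ is the closure of the algebraic tensor product
$\K(\A_1)\odot\K(\A_2)$ in the multiplier norm, which is
\cite[Theorem~6.5]{jltt}.
\end{nonumremark}

\end{document}
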